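\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{xcolor}
\usepackage{ytableau}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\La}{\overline{\mathfrak{A}}}
\newcommand{\Ld}{\overline{\mathfrak{D}}}
\newcommand{\Lq}{\overline{\mathfrak{Q}}}
\newcommand{\Gl}{\overline{\mathfrak{F}}}
\newcommand{\Ka}{\overline{\mathfrak{P}}}
\newcommand{\Qg}{\overline{S}}
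\newcommand{\Mf}{\overline{F}}
\ytableausetup{centertableaux}

\begin{document}

\title{QuasiLascoux polynomials and kaons, one box at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monical, Pechenik and Searles introduced the quasiLascoux and kaon bases of the polynomial ring, and proved positive expansions linking them to Lascoux polynomials, Lascoux atoms and glide polynomials. We give a short, direct proof of their theorems. Each set-valued skyline filling is recorded as a word whose letters act on weak compositions by adding or removing boxes. The adding and removing operators are adjoint for Bruhat order, which gives the expansions of Lascoux polynomials. Cutting the words into increasing runs gives the kaon and glide expansions.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Poly_n=\mathbb{Z}[x_1,\dots,x_n]$, and let $\QSym_n$ be its subring of quasisymmetric polynomials. Several bases of $\Poly_n$ are related by positive expansions. Demazure characters are sums of Demazure atoms \cite{LS,Mason}. Between these two families lie the \emph{quasikey polynomials} $\mathfrak{Q}_a$ \cite{AS,Searles}, which lift the quasiSchur basis \cite{HLMvW} of $\QSym_n$. Quasikeys also expand positively in fundamental slide polynomials, and both slides and atoms expand positively in the \emph{fundamental particles} $\mathfrak{P}_a$ \cite{Searles}.

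These bases have $K$-theoretic deformations, which depend on a parameter $\beta$ and are marked by an overbar. The \emph{Lascoux polynomials} $\Ld_a$, \emph{Lascoux atoms} $\La_a$ and \emph{quasiGrothendieck polynomials} $\Qg_\alpha$ are taken here in the combinatorial form due to C.~Monical \cite{Monical}. The \emph{glide polynomials} $\Gl_a$ of \cite{PS} lift the \emph{multifundamental} quasisymmetric polynomials $\Mf_\gamma$ of T.~Lam and P.~Pylyavskyy \cite{LP}. C.~Monical, O.~Pechenik and D.~Searles \cite{MPS} completed the picture with the \emph{kaons} $\Ka_a$ and the \emph{quasiLascoux polynomials} $\Lq_a$, and proved the following three theorems. An expansion is called \emph{positive} if its coefficients lie in $\mathbb{Z}_{\ge0}[\beta]$.

\begin{theorem}[{\cite[Theorem~1.1]{MPS}}]\label{thm:one}
Every $\Qg_\alpha$ expands positively in the $\Mf_\gamma$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{MPS}}]\label{thm:two}
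The $\Ka_a$ form a $\mathbb{Z}[\beta]$-basis of $\Poly_n[\beta]$, and $\Ka_a|_{\beta=0}=\mathfrak{P}_a$. Every $\Gl_a$ and every $\La_a$ expands positively in this basis.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{MPS}}]\label{thm:three}
The $\Lq_a$ form a $\mathbb{Z}[\beta]$-basis of $\Poly_n[\beta]$, with
\[
\{\Lq_a\}\cap\QSym_n[\beta]=\{\Qg_\alpha\}\qquad\text{and}\qquad \Lq_a|_{\beta=0}=\mathfrak{Q}_a .
\]
Every $\Ld_a$ expands positively in this basis. Every $\Lq_a$ expands positively in the $\Gl_b$, and also in the $\La_b$.
\end{theorem}

\begin{figure}[ht]
\begin{tikzcd}[row sep=small]
 & & \La_a \arrow[dr] & \\
\Ld_a \arrow[r] & \Lq_a \arrow[ur]\arrow[dr] & & \Ka_a \\
 & & \Gl_a \arrow[ur] & \\
 & \Qg_\alpha \arrow[uu,hook]\arrow[r] & \Mf_\gamma \arrow[u,hook] &
\end{tikzcd}
\caption{Plain arrows are positive expansions; hooked arrows are inclusions.}
\end{figure}

The original proof has two substantial parts. The kaon and glide expansions come from iterated destandardization maps, which are checked against each defining condition of a skyline filling and then inverted. The expansion of $\Ld_a$ passes through Kohnert diagrams, a box-raising algorithm and thread decompositions. It ends with a counting argument that assumes the known identity at $\beta=0$, followed by an extension to set-valued fillings.

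We prove all three theorems, with the same explicit formulas, by reading each filling from its largest entry to its smallest and recording the columns visited. The fillings for $\La_b$ become the words that build $b$ from the empty composition by certain operators $u_w$. The fillings for $\Ld_a$ become the words that dismantle $a$ by certain operators $d_w$. The main point is the adjunction
\begin{equation}\label{eq:adj}
u_w(b)\preceq a\iff b\preceq d_w(a)
\end{equation}
for Bruhat order $\preceq$. It takes a few lines to verify, and it shows that the words for $\Ld_a$ are exactly the words for the $\La_b$ with $b\preceq a$. The kaon and glide expansions follow by grouping words according to their runs. No expansion at $\beta=0$ is used in proving any of the expansions. We quote one theorem, Equation~\eqref{eq:searles}, solely to recognize $\Lq_a|_{\beta=0}$ as the quasikey polynomial, just as \cite{MPS} does.

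Several ingredients have precedents. Our operators $u_c$ are a version of the box-adding operators of \cite{BLvW}, and our $d_c$ are mirror images of the box-removing operators of \cite{HLMvW}; see \cite{TvW} for both. For fillings with one entry per box, the two placement rules in Lemma~\ref{lem:walk} are known in other language, from \cite{Mason,HLMvW} and from \cite{Assaf,AS} respectively. The Kohnert diagram form of Theorem~\ref{thm:DtoA} at $\beta=0$ appears in \cite{AS,AQ}. Free entries are handled column by column in \cite{Monical,MPS,PY}, and the reduction to stutter-free words adapts the set-valued $P$-partition technique of \cite{LP,PS}. Later models for Lascoux polynomials, defined through divided differences, use vertex models \cite{BSW}, crystal operators \cite{Yu} and $K$-Kohnert diagrams \cite{PY}. To our knowledge, the adjunction \eqref{eq:adj} and the resulting proof are new.

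Section~\ref{sec:defs} gives the definitions, and Section~\ref{sec:words} turns fillings into words. Theorem~\ref{thm:two} is proved in Section~\ref{sec:kaons}, and Theorems~\ref{thm:one} and~\ref{thm:three} in Section~\ref{sec:lascoux}.

\section{Definitions and preliminaries}\label{sec:defs}

\subsection{Compositions and position vectors}

Fix $n$ and put $[n]=\{1,\dots,n\}$. A {\bf weak composition} is a finite sequence of nonnegative integers; those that index polynomials have length $n$. Deleting the zeros of $a$ leaves the {\bf composition} $a^+$. We write $b\ge a$ if $b_1+\dots+b_j\ge a_1+\dots+a_j$ for all $j$. A polynomial is {\bf quasisymmetric} if its coefficient of $\x^a=x_1^{a_1}\cdots x_n^{a_n}$ depends only on $a^+$.

A {\bf position vector} is a sequence $t=(t_1<\dots<t_\ell)$ in $[n]$. Position vectors of equal length are compared coordinatewise. For a composition $\gamma$ with $\ell$ parts, let $[\gamma;t]$ be the weak composition of length $n$ with $\gamma_j$ in position $t_j$ and zeros elsewhere. Then $[\gamma;s]\ge[\gamma;t]$ if and only if $s\le t$.

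\begin{lemma}\label{lem:bounds}
Impose upper bounds on some coordinates of a position vector of length $\ell$. If there is any solution, then there is a greatest solution $\hat t$, and the solutions are exactly the position vectors $t\le\hat t$.
\end{lemma}
\begin{proof}
The coordinatewise maximum of all the solutions is strictly increasing and obeys the bounds, and so does every position vector below it.
\end{proof}

\subsection{Glide polynomials and kaons}

A {\bf weak komposition} $g$ is a weak composition of length $n$ whose positive parts are each colored black or red. Let $\ex(g)$ be the number of red parts.

\begin{definition}[\cite{PS,MPS}]
Let $a=[\gamma;t]$ have $\ell$ nonzero parts. We call $g$ a {\bf glide} of $a$ if there are cut points $0=i_0<i_1<\dots<i_\ell$, with $g_i=0$ for $i>i_\ell$, such that for each $j$:
\begin{itemize}
\item[(G.1)] the sum of the parts of $g$ in positions $(i_{j-1},i_j]$, minus the number of red parts there, is $\gamma_j$;
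\item[(G.2)] $i_j\le t_j$;
\item[(G.3)] the first nonzero part of $g$ in positions $(i_{j-1},i_j]$ is black.
\end{itemize}
The glide is {\bf mesonic} if the cut points can be taken to be $i_j=t_j$, and $g_{t_j}\ne0$ for all $j$. The {\bf glide polynomial} $\Gl_a$ is the sum of $\beta^{\ex(g)}\x^g$ over the glides of $a$. The {\bf kaon} $\Ka_a$ is the same sum over the mesonic glides.
\end{definition}

The {\bf fundamental particle} $\mathfrak{P}_a$ is the sum of $\x^g$ over the mesonic glides with no red part, which are the fixed slides of \cite{Searles}. The {\bf multifundamental} polynomial $\Mf_\gamma$ is $\Gl_{(0,\dots,0,\gamma)}$; see \cite[\S3.2]{PS}.

\subsection{Lascoux atoms and Lascoux polynomials}

A {\bf filling} of shape $a$ has $n$ left-justified rows. Row $i$ consists of a {\bf basement} box in column $0$, containing only $i$, and of $a_i$ further boxes, each containing a nonempty set of positive integers. The largest entry of a box is its {\bf anchor}; the others are {\bf free}. The rows are stacked either in {\bf ascending} order (row $1$ at the bottom) or in {\bf descending} order (row $1$ at the top). The {\bf weight} of a filling is the product of a factor $x_i$ for each entry $i$ outside the basement and a factor $\beta$ for each free entry.

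Take two rows, with anchors $p_0,p_1,\dots$ in the lower one and $q_0,q_1,\dots$ in the upper one. A {\bf coinversion} is a triple of these anchors of one of the following types:
\begin{itemize}
\item[(A)] $p_{c+1}\le q_{c+1}\le p_c$, when the lower row is at least as long as the upper;
\item[(B)] $q_{c+1}\le p_c\le q_c$, when the upper row is longer.
\end{itemize}
A box {\bf can hold} $i$ if its anchor exceeds $i$ and the next anchor in its row, if there is one, is at most $i$.

\begin{definition}[\cite{Monical,MPS}]
A filling is {\bf semistandard} if
\begin{itemize}
\item[(S.1)] the entries of each column are distinct;
\item[(S.2)] every entry of a box is at least every entry of the next box in its row;
\item[(S.3)] there is no coinversion;
\item[(S.4)] each free entry lies in the box of least anchor among the boxes of its column that can hold it.
\end{itemize}
The {\bf Lascoux atom} $\La_a$ is the total weight of the ascending semistandard fillings of shape $a$. The {\bf Lascoux polynomial} $\Ld_a$ is the total weight of the descending ones.
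\end{definition}

For atoms, \cite{MPS} replaces the basement by an equivalent condition on the first column; see Remark~\ref{rem:basement}.

\begin{definition}[\cite{Monical,MPS}]
For a composition $\alpha$ with at most $n$ parts, the {\bf quasiLascoux} and {\bf quasiGrothendieck polynomials} are
\begin{equation}\label{eq:Q}
\Lq_{[\alpha;p]}=\sum_{s\le p}\La_{[\alpha;s]}
\qquad\text{and}\qquad
\Qg_\alpha=\sum_{s}\La_{[\alpha;s]}=\Lq_{(0,\dots,0,\alpha)}.
\end{equation}
\end{definition}

The Demazure atoms are $\mathfrak{A}_a=\La_a|_{\beta=0}$. By \cite[Theorem~3.4]{Searles}, the quasikey polynomials are given by
\begin{equation}\label{eq:searles}
\mathfrak{Q}_a=\sum_{b\ge a,\ b^+=a^+}\mathfrak{A}_b .
\end{equation}

\section{Skyline fillings and their codes}\label{sec:words}

\subsection{Codes}

Given a filling that satisfies (S.1) and (S.2), read all its entries, including the basement, from largest to smallest, taking equal entries from left to right. For each entry write down its column number, with a bar if the entry is free. The result is a code in the following sense.

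\begin{definition}
A {\bf code} is a concatenation $W=W_nW_{n-1}\cdots W_1$, where each $W_i$ is the letter $0$ followed by a finite, strictly increasing sequence of positive integers, any of which may be barred. The letters of $W_i$ have {\bf value} $i$. The {\bf weight} of $W$ is the product of a factor $x_i$ for each nonzero letter of value $i$ and a factor $\beta$ for each bar.
\end{definition}

To each letter $w$ we attach partially defined operators $u_w$ and $d_w$ on weak compositions of arbitrary length. For $c\ge1$:
\begin{itemize}
\item $u_0$ prepends a $0$, and $d_0$ deletes a leading $0$;
\item $u_c$ raises the leftmost part equal to $c-1$ to $c$, and $d_c$ lowers the leftmost part equal to $c$ to $c-1$;
\item $u_{\bar c}=d_{\bar c}$ fixes every weak composition that has a part equal to $c$.
\end{itemize}
An operator is undefined when the part it needs is absent. For $W=w_1\cdots w_m$, put
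\[
u_W=u_{w_m}\circ\dots\circ u_{w_1},\qquad d_W=d_{w_1}\circ\dots\circ d_{w_m}.
\]

\begin{theorem}\label{thm:codes}
Taking codes is a weight-preserving bijection
\begin{itemize}
\item from the ascending semistandard fillings of shape $a$ to the codes $W$ with $u_W(\varnothing)=a$;
\item from the descending semistandard fillings of shape $a$ to the codes $W$ with $d_W(a)=\varnothing$.
\end{itemize}
\end{theorem}

\begin{example}
The ascending filling on the left and the descending filling on the right both have shape $022$ and code $01\;012\;0\bar12$.
\[
\begin{ytableau}
*(lightgray) 3 & \mathbf{3}1 & \mathbf{1}\\
*(lightgray) 2 & \mathbf{2} & \mathbf{2}\\
*(lightgray) 1
\end{ytableau}
\qquad\qquad
\begin{ytableau}
*(lightgray) 1\\
*(lightgray) 2 & \mathbf{2}1 & \mathbf{1}\\
*(lightgray) 3 & \mathbf{3} & \mathbf{2}
\end{ytableau}
\]
The operators $u_w$ and $d_w$ act, respectively, by
\begin{gather*}
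\varnothing\to0\to1\to01\to11\to21\to021\to021\to022,\\
\varnothing\leftarrow0\leftarrow1\leftarrow01\leftarrow11\leftarrow12\leftarrow012\leftarrow012\leftarrow022 .
\end{gather*}
\end{example}

\subsection{Proof of Theorem~\ref{thm:codes}}

By (S.2), each row is read box by box from left to right, and each box is read starting with its anchor. At any moment, the {\bf current length} of a row is the column of the last anchor read in it, or $-1$ if there is none. The rows of nonnegative current length are $i,i+1,\dots,n$ for some $i$, and their current lengths form the {\bf current shape}.

\begin{lemma}\label{lem:walk}
Let $T$ satisfy {\rm(S.1)} and {\rm(S.2)}. If $T$ is ascending, then {\rm(S.3)} holds if and only if no row ever grows \emph{from} a length $c\ge0$ while a row of smaller index has current length $c$. If $T$ is descending, then {\rm(S.3)} holds if and only if no row ever grows \emph{to} a length $c$ while a row of smaller index has current length $c$.
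\end{lemma}
\begin{proof}
Fix two rows, and let $\delta$ be the current length of the upper minus that of the lower. Follow $\delta$ from just after the first of their two basement entries is read. It starts at $1$ if $T$ is ascending and at $-1$ if $T$ is descending, and it moves in steps of $\pm1$. Call a step from $0$ to $1$ a \emph{rise}, and a step from $1$ to $0$ a \emph{fall}. Rises and falls alternate.

A rise occurs when some $q_{c+1}$ is read while $p_c$ is the last anchor read in the lower row. If the lower row is at least as long as the upper, then $p_{c+1}$ exists and this says $p_{c+1}\le q_{c+1}\le p_c$. A fall occurs when some $p_c$ is read while $q_c$ is the last anchor read in the upper row. If the upper row is longer, then $q_{c+1}$ exists and this says $q_{c+1}\le p_c\le q_c$.

So, for these two rows, (S.3) forbids rises if $\delta$ ends at or below $0$, and forbids falls if $\delta$ ends at or above $1$. In either case it says that \emph{$\delta$ crosses between $0$ and $1$ at most once}. In terms of the starting point, this means no rise if $\delta$ starts at $1$, and no fall if $\delta$ starts at $-1$. These are the stated conditions.
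\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codes}]
Suppose that reading a letter $w$ changes the current shape from $s$ to $s'$. By Lemma~\ref{lem:walk}, (S.3) says that $s'=u_w(s)$ for every unbarred letter in the ascending case, and that $s=d_w(s')$ for every unbarred letter in the descending case.

When a free entry $i$ in column $c$ is read, the anchors already read in columns $c$ and $c+1$ are those exceeding $i$. Hence the boxes of column $c$ that can hold $i$ are exactly those in rows of current length $c$. In particular $s'=s$ has a part equal to $c$, so the same equations hold for barred letters. Thus the code $W$ of a semistandard filling satisfies $u_W(\varnothing)=a$ or $d_W(a)=\varnothing$, respectively.

Conversely, either equation determines all the current shapes, and so the row of each anchor. Each letter $\bar c$ finds at least one row of current length $c$, so (S.4) assigns it a unique box. The resulting filling satisfies (S.1) because no $W_i$ repeats a column. It satisfies (S.2) because entries are added at the ends of rows in weakly decreasing order, and (S.3) by Lemma~\ref{lem:walk}. Weights clearly agree.
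\end{proof}

\begin{remark}\label{rem:basement}
In \cite{MPS}, the fillings for $\La_a$ have no basement, and each anchor in column $1$ must instead equal its row index. Our fillings have this property: an anchor $i$ in column $1$ is read right after the basement entry $i$, so $u_1$ puts it in row $i$. Conversely, given this property, adding the basement creates no coinversion, since a coinversion with $c=0$ requires $q_1\le p_0$.
\end{remark}

\section{The kaon basis and its relations}\label{sec:kaons}

\subsection{The kaon expansion of a glide polynomial}

A {\bf chain} is a sequence $X_1,\dots,X_m$ of nonempty subsets of $[n]$ with $\max X_k\le\min X_{k+1}$ for all $k$. Its weight is $\prod_k\bigl(\beta^{|X_k|-1}\prod_{i\in X_k}x_i\bigr)$. A {\bf $\gamma$-chain} is a chain made of consecutive blocks of $\gamma_1,\dots,\gamma_\ell$ sets, in which the inequalities between different blocks are strict. The largest elements of the blocks form a position vector, the {\bf top} of the $\gamma$-chain.

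\begin{proposition}\label{prop:chains}
The kaon $\Ka_{[\gamma;t]}$ is the total weight of the $\gamma$-chains with top $t$, and $\Gl_{[\gamma;t]}$ is the total weight of those with top at most $t$. Hence
\begin{equation}\label{eq:FtoP}
\Gl_{[\gamma;t]}=\sum_{s\le t}\Ka_{[\gamma;s]} .
\end{equation}
\end{proposition}
\begin{proof}
Let $g$ be a weak komposition whose first nonzero part is black. Write out $1^{g_1}2^{g_2}\cdots n^{g_n}$, and start a new set at every letter except the first copy of each $i$ for which $g_i$ is red. This gives a chain of weight $\beta^{\ex(g)}\x^g$. Every chain arises exactly once: $g_i$ is the number of sets containing $i$, and it is red when $i$ is a nonminimal element of one of them.

Conditions (G.3) and (G.1) say that a new set starts with each interval $(i_{j-1},i_j]$, and that this interval contains exactly $\gamma_j$ sets. That is, we have a $\gamma$-chain whose $j$th block lies in $(i_{j-1},i_j]$. The least possible cut points are the coordinates of its top. So $g$ is a glide exactly when the top is at most $t$, and a mesonic glide exactly when the top is $t$.
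\end{proof}

\subsection{The kaon expansion of a Lascoux atom}

A {\bf word} is a finite sequence of nonzero letters. Its {\bf shape} $\sh(v)$, when defined, is the composition obtained by applying its operators $u_w$ in turn to $\varnothing$, except that an unbarred $1$ now prepends a part $1$.

In a code, an unbarred $1$ always comes right after a $0$, and the other nonzero letters ignore zero parts. So if deleting the $0$s from a code $W$ leaves the word $v$, then
\begin{equation}\label{eq:shape}
u_W(\varnothing)=[\sh(v);p],
\end{equation}
where $p$ lists the values of the unbarred $1$s in increasing order. Each side is defined exactly when the other is.

A {\bf stutter} in a word is a letter $\bar c$ immediately preceded by $c$ or $\bar c$. The {\bf runs} of a word $v$ are its maximal factors in which the column numbers strictly increase; we number them \emph{from right to left}. Let $\gamma(v)$ list the lengths of the runs, and let $e(v)$ be the number of bars. For a position vector $t$ with one coordinate for each run, let $t_v$ be the subsequence indexed by the runs that begin with an unbarred $1$.

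\begin{theorem}\label{thm:AtoP}
Summing over the stutter-free words $v$ of shape $\alpha$, we have
\[
\La_{[\alpha;p]}=\sum_v\beta^{e(v)}\sum_{t\,:\,t_v=p}\Ka_{[\gamma(v);t]} .
\]
\end{theorem}

The sum is finite, since only words with at most $n$ runs contribute and no column number exceeds the largest part of $\alpha$.

\begin{proof}
A code amounts to a word together with values in $[n]$ for its letters. The values must decrease weakly, and strictly wherever the column number fails to increase. Delete the stutters to obtain a stutter-free word $v$. This does not affect the shape, because a stutter $\bar c$ acts on a composition already known to have a part $c$.

To each letter of $v$ attach the set consisting of its own value and the values of the stutters deleted right after it; its own value is the largest. Listed from right to left, these sets form a $\gamma(v)$-chain. Each $\gamma(v)$-chain comes from exactly one code, obtained by reinserting the stutters, and the weight of that code is $\beta^{e(v)}$ times the weight of the chain.

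If the chain has top $t$, then $t_j$ is the value of the first letter of run $j$. An unbarred $1$ always begins a run, so \eqref{eq:shape} gives $u_W(\varnothing)=[\sh(v);t_v]$. Now apply Theorem~\ref{thm:codes} and Proposition~\ref{prop:chains}.
\end{proof}

\begin{example}\label{ex:102}
The stutter-free words of shape $(1,2)$, cut into runs, are $12\,|\,1$, $12\,|\,1\bar2$, $12\,|\,1\bar2\,|\,\bar1$, and so on. For $p=(1,3)$, the run beginning with the second $1$ has top $1$, so no run can follow it. Hence $\La_{102}=\Ka_{102}+\beta\,\Ka_{202}$.
\end{example}

\subsection{Triangularity}

\begin{lemma}\label{lem:tri}
Each of $\Ka_a$, $\Gl_a$, $\La_a$, $\Lq_a$ equals $\x^a$ plus a $\mathbb{Z}[\beta]$-combination of monomials $\x^b$ with $b\ge a$, $b\ne a$ and $\max b\le\max a$. Each of the four families is a $\mathbb{Z}[\beta]$-basis of $\Poly_n[\beta]$.
\end{lemma}
\begin{proof}
Let $a=[\gamma;t]$. In a $\gamma$-chain with top at most $t$, block $j$ has $\gamma_j$ sets, all with elements at most $t_j$, and no number lies in two blocks. This gives $b\ge a$ and $\max b\le\max a$. We get $b=a$ exactly when, for each $j$, every set of block $j$ is $\{t_j\}$.

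In a semistandard filling of shape $a$, the entries of row $i$ are at most $i$, and no number occurs twice in a column. This gives the same two inequalities. We get $b=a$ exactly when, for each $i$, every box of row $i$ contains just $i$; this ascending filling is semistandard. The claim for $\Lq_a$ follows from \eqref{eq:Q}.

So for every $m$, the members of a family with $\max a\le m$ are related to the finitely many monomials $\x^b$ with $\max b\le m$ by a unitriangular matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The kaons are a basis by Lemma~\ref{lem:tri}. Setting $\beta=0$ discards the mesonic glides with a red part, leaving $\mathfrak{P}_a$. The two expansions are \eqref{eq:FtoP} and Theorem~\ref{thm:AtoP}.
\end{proof}

\section{The quasiLascoux basis and its relations}\label{sec:lascoux}

\subsection{The glide expansion of a quasiLascoux polynomial}

\begin{theorem}\label{thm:QtoF}
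We have
\[
\Lq_{[\alpha;p]}=\sum_v\beta^{e(v)}\,\Gl_{[\gamma(v);\hat t(v)]},
\]
where $v$ ranges over the stutter-free words of shape $\alpha$ for which $t_v\le p$ has a solution $t$, and $\hat t(v)$ is the greatest solution.
\end{theorem}
\begin{proof}
By \eqref{eq:Q} and Theorem~\ref{thm:AtoP}, the left side is $\sum_v\beta^{e(v)}\sum_{t\,:\,t_v\le p}\Ka_{[\gamma(v);t]}$. By Lemma~\ref{lem:bounds}, a nonempty inner sum ranges over all $t\le\hat t(v)$, so \eqref{eq:FtoP} applies.
\end{proof}

For instance, the two words used in Example~\ref{ex:102} give $\Lq_{102}=\Gl_{102}+\beta\,\Gl_{202}$.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
When $[\alpha;p]=(0,\dots,0,\alpha)$, the condition $t_v\le p$ always holds. Hence
\begin{equation}\label{eq:StoF}
\Qg_\alpha=\sum_v\beta^{e(v)}\,\Mf_{\gamma(v)},
\end{equation}
summed over the stutter-free words of shape $\alpha$ with at most $n$ runs.
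\end{proof}

\begin{remark}
Giving every letter of run $j$ the value $t_j$ turns a pair $(v,t)$ into a code with no stutter whose value changes only between runs. These are the codes of the meson-highest fillings of \cite{MPS}. The condition $t=\hat t(v)$ says that each $t_j$ either meets its bound or equals $t_{j+1}-1$, which is their quasiYamanouchi condition. So Theorems~\ref{thm:AtoP} and~\ref{thm:QtoF} are the formulas of \cite[\S3.3, \S4.2]{MPS}.
\end{remark}

\subsection{The atom expansion of a Lascoux polynomial}

For a weak composition $a$ of any length and $c\ge0$, define the function
\[
r^a_c(j)=\#\{i\le j: a_i\ge c\},
\]
and note that $r^a_c\ge r^a_{c+1}$ pointwise. Write $b\preceq a$ if $b$ is a rearrangement of $a$ and $r^b_c\ge r^a_c$ pointwise for all $c$.

\begin{theorem}\label{thm:DtoA}
For every $a$, we have $\Ld_a=\sum_{b\preceq a}\La_b$.
\end{theorem}

This rests on the adjunction \eqref{eq:adj}. A comparison involving an undefined term is regarded as false.

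\begin{lemma}\label{lem:adj}
For every letter $w$ and all weak compositions $a,b$, we have $u_w(b)\preceq a$ if and only if $b\preceq d_w(a)$.
\end{lemma}
\begin{proof}
If $w=\bar c$, both sides say that $b\preceq a$ and that $c$ is one of the parts. If $w=0$, both sides force $a_1=0$, and a common leading zero does not affect $\preceq$.

Let $w=c\ge1$. Either side implies that the parts of $a$ are those of $b$ with one $c-1$ replaced by $c$. Assume this, so that both operators are defined and both rearrangement conditions hold. The operators change only the function $r_c$. Since they act on the \emph{leftmost} available part,
\[
r^{u_c(b)}_c=\min\bigl(r^b_c+1,\ r^b_{c-1}\bigr),\qquad
r^{d_c(a)}_c=\max\bigl(r^a_c-1,\ r^a_{c+1}\bigr).
\]
Both sides therefore include the inequalities $r^b_k\ge r^a_k$ for all $k\ne c$. These imply $r^b_{c-1}\ge r^a_c$ and $r^b_c\ge r^a_{c+1}$. So on each side the one remaining inequality reduces to $r^b_c+1\ge r^a_c$.
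\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:DtoA}]
Apply Lemma~\ref{lem:adj} once for each letter of a code $W$:
\[
u_W(\varnothing)\preceq a\iff\varnothing\preceq d_W(a)\iff d_W(a)=\varnothing .
\]
By Theorem~\ref{thm:codes}, the set of codes for $\Ld_a$ is thus the disjoint union of the sets of codes for the $\La_b$ with $b\preceq a$.
\end{proof}

\subsection{The quasiLascoux expansion of a Lascoux polynomial}

\begin{theorem}\label{thm:DtoQ}
We have
\[
\Ld_a=\sum_\alpha\Lq_{[\alpha;\hat t(\alpha)]},
\]
where $\alpha$ ranges over the rearrangements of $a^+$ for which $[\alpha;t]\preceq a$ has a solution $t$, and $\hat t(\alpha)$ is the greatest solution.
\end{theorem}
\begin{proof}
Fix $\alpha$ and $j\in[n]$. The nonzero parts of $[\alpha;t]$ in positions $1,\dots,j$ are $\alpha_1,\dots,\alpha_k$, where $k=\#\{i:t_i\le j\}$. So the inequalities $r^{[\alpha;t]}_c(j)\ge r^a_c(j)$ hold for all $c$ exactly when $k$ reaches a threshold $k_j$ that does not depend on $t$. This says $t_{k_j}\le j$, or nothing if $k_j=0$.

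Thus $[\alpha;t]\preceq a$ is a system of upper bounds on $t$. By Lemma~\ref{lem:bounds} its solutions, if any, are the $t\le\hat t(\alpha)$. Now group the terms of Theorem~\ref{thm:DtoA} by $\alpha=b^+$ and use \eqref{eq:Q}.
\end{proof}

\begin{example}
Let $a=(0,3,1)$. For $\alpha=(3,1)$ the bounds are $t_1\le2$ and $t_2\le3$, while for $\alpha=(1,3)$ they reduce to $t_2\le2$. Hence $\Ld_{031}=\Lq_{031}+\Lq_{130}$.
\end{example}

\begin{remark}
By the tableau criterion \cite[Theorem~2.6.3]{BB}, $\preceq$ is Bruhat order on the rearrangements of $a$. This in turn is the left swap order \cite[Lemma~3.1]{Searles}. So Theorems~\ref{thm:DtoA} and~\ref{thm:DtoQ} are the formulas of \cite[\S4.3, \S4.5]{MPS}. The proofs above do not use these identifications.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
The $\Lq_a$ are a basis by Lemma~\ref{lem:tri}. The three expansions are Theorem~\ref{thm:DtoQ}, Theorem~\ref{thm:QtoF} and \eqref{eq:Q}. Comparing \eqref{eq:Q} with \eqref{eq:searles} gives $\Lq_a|_{\beta=0}=\mathfrak{Q}_a$.

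By Proposition~\ref{prop:chains}, $\Mf_\gamma$ is the total weight of all $\gamma$-chains, so it is quasisymmetric. By \eqref{eq:StoF}, so is $\Qg_\alpha=\Lq_{(0,\dots,0,\alpha)}$. Conversely, suppose that $\Lq_a$ is quasisymmetric, and let $b=(0,\dots,0,a^+)$. Since $\x^a$ occurs in $\Lq_a$, so does $\x^b$, and Lemma~\ref{lem:tri} gives $b\ge a$. But also $a\ge b$, so $a=b$ and $\Lq_a=\Qg_{a^+}$.
\end{proof}

\end{document}
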